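# Outer automorphism groups of factors with an arbitrary flow of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ergodic flow we construct a factor with that flow of weights whose only outer automorphisms are the extended modular ones. More generally, we determine which extensions of a locally compact group $Q$ by the first cohomology of the flow occur as outer automorphism groups with a prescribed Connes–Takesaki module. The only obstruction is a class in $H^4(Q,\mathbb T)$. It vanishes in type III₁ but can be nonzero in type III$_\lambda$. We also realise every centraliser in the automorphism group of a von Neumann algebra as the outer automorphism group of a full factor, with any central one-parameter subgroup as modular homomorphism.

## 1. Introduction

All von Neumann algebras have separable predual, and "lcsc" means locally compact second countable.

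Let $M$ be a factor with continuous core $(\widetilde M,\operatorname{Tr},\theta)$. Its flow of weights is $(C,\theta)$, where $C=Z(\widetilde M)$. Each $\alpha\in\operatorname{Aut}M$ has a canonical extension $\tilde\alpha$ to the core, and a module $\operatorname{mod}\alpha=\tilde\alpha|_C$.

For a unitary $w$, put $(\partial w)_s=w^*\theta_s(w)$. Let $Z^1(\theta)$ be the Polish group of continuous $\mathcal U(C)$-valued cocycles. Put $B^1(\theta)=\partial\,\mathcal U(C)$ and $H^1(\theta)=Z^1(\theta)/B^1(\theta)$. The extended modular automorphisms [CT] give an injective homomorphism
$$\delta_M:H^1(\theta)\to\operatorname{Out}M,\qquad [\partial w]\mapsto[\operatorname{Ad}w|_M]\quad (w\in\mathcal U(\widetilde M),\ \partial w\in Z^1(\theta)).$$
On the cocycles $s\mapsto e^{-ist}$ it gives Connes' modular homomorphism $\sigma^M:\mathbb R\to Z(\operatorname{Out}M)$. Thus $H^1(\theta)$ is the smallest outer automorphism group that $M$ could have. It is $\mathbb R$ in type III₁, a circle in type III$_\lambda$ for $0<\lambda<1$, and a non-Hausdorff group in type III₀.

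### Previous results

- Ioana, Peterson and Popa [IPP] found II₁ factors without outer automorphisms. Vaes [Va], building on [De, PV], realised every lcsc group as the outer automorphism group of a full II₁ factor.
- Chakraborty [Ch] constructed a full III₁ factor for which $\sigma^M$ is an isomorphism.
- The strongest type III result is due to Novac and Vaes [NV]. They realise $(G,\sigma)$ as $(\operatorname{Out}M,\sigma^M)$, with $M$ full of type III₁, whenever $G$ is lcsc and $\sigma:\mathbb R\to Z(G)$ is continuous and injective. More generally, $G$ may be a centraliser in the group of trace-preserving automorphisms of a tracial algebra. They also realise centralisers in $\operatorname{Aut}(A,\varphi)$, with $\sigma=\sigma^\varphi$, for a III₁ factor $A$ with a faithful normal state $\varphi$.

I know of no earlier realisation theorem in type III$_\lambda$ or III₀.

### New results

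Consider the following *data*:

- an ergodic flow $\theta$ on an abelian von Neumann algebra $C$;
- an lcsc group $Q$ and a continuous action $m$ of $Q$ on $C$ commuting with $\theta$;
- a Borel map $\omega:Q^2\to Z^1(\theta)$ such that $\omega(1,g)=\omega(g,1)=1$ and $d\omega$ takes values in $B^1(\theta)$.

Here $d$ is the coboundary operator for the cohomology of $Q$. The data define a group $E_\omega=H^1(\theta)\times Q$ with product
$$(c,g)(c',h)=\big(c\,m_g(c')\,[\omega(g,h)],\,gh\big).$$
For countable $Q$, every extension of $Q$ by the module $H^1(\theta)$ has this form.

A factor $M$ *realises* the data if its flow of weights is $(C,\theta)$ and there is a Borel map $\alpha:Q\to\operatorname{Aut}M$, with $\operatorname{mod}\alpha_g=m_g$, such that
$$E_\omega\to\operatorname{Out}M,\qquad (c,g)\mapsto\delta_M(c)[\alpha_g]$$
is a group isomorphism.

By ergodicity, the kernel of $\partial$ on $\mathcal U(C)$ is $\mathbb T$. Choose a Borel map $\mu:Q^3\to\mathcal U(C)$ with $\partial\mu=d\omega$. Then $d\mu$ is scalar valued. Its Borel cohomology class
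$$o(\omega)=[d\mu]\in H^4(Q,\mathbb T)$$
does not depend on $\mu$.

**Theorem A.** *The data $(C,\theta,Q,m,\omega)$ are realised by a factor if and only if $o(\omega)=0$.*

**Theorem B.** *Let $N$ be any von Neumann algebra and let $G$ be the centraliser in $\operatorname{Aut}N$ of any subset. Let $\sigma:\mathbb R\to Z(G)$ be any continuous homomorphism. There are a full factor $M$ and an isomorphism of Polish groups $G\cong\operatorname{Out}M$ carrying $\sigma$ to $\sigma^M$. The factor is of type III₁, III$_\lambda$ or II₁ according as $\ker\sigma$ is $\{0\}$, $\frac{2\pi}{\log\lambda}\mathbb Z$ or $\mathbb R$.*

Theorem B contains the realisation theorems of [Ch] and [NV] (see Section 4). It needs neither an invariant state on $N$ nor injectivity of $\sigma$.

**Corollary C.**

1. *For every ergodic flow there is a factor $M$ with that flow of weights for which $\delta_M$ is an isomorphism. More generally, every semidirect product $H^1(\theta)\rtimes_m Q$ with $Q$ lcsc occurs.*
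2. *Let $0<\lambda<1$. An lcsc group is the outer automorphism group of a full III$_\lambda$ factor if and only if its centre contains a circle.*
3. *For every $0<\lambda<1$ there are data, with the III$_\lambda$ flow and $Q=(\mathbb Z/2)^3$, that no factor realises.*

### Method and credit

Both theorems follow from Theorem 5, which builds the core of $M$ directly. We encode the desired symmetries in an operator-valued free Poisson algebra (compare [Sp, Ya]) and amalgamate it with a rigid factor from [CIOS]. No cocycle superrigidity theorem is needed. The rigid factor is selected by a separability argument, so the construction is less explicit than that of [Ch].

The use of a Poisson functor, and of a weak limit to detect its one-particle space, is adapted from [Va]. Amalgamation with property (T) factors comes from [IPP, FV], and the separability argument from [Oz]. Tensor coinduction is used in [NV]; we use its free analogue. The easy direction of Theorem A is a form of the Katayama–Takesaki modular obstruction [KT].

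## 2. Tools

### 2.1 Cores

We use these standard facts [CT, HS, Ta].

**(C1)** Let $\theta$ be a flow on a semifinite algebra $(\mathcal M,\operatorname{Tr})$ with $\operatorname{Tr}\circ\theta_s=e^{-s}\operatorname{Tr}$. Suppose a one-parameter unitary group $h^{it}\in\mathcal M$ satisfies $\theta_s(h^{it})=e^{-ist}h^{it}$. Then $\mathcal M$ is the core of $M=\mathcal M^\theta$. Moreover $\sigma^M(t)=[\operatorname{Ad}h^{it}|_M]$ and $Z(M)=Z(\mathcal M)^\theta$.

**(C2)** For any von Neumann algebra $M$, the map $\alpha\mapsto\tilde\alpha$ is a topological isomorphism from $\operatorname{Aut}M$ onto the group of trace-preserving automorphisms of $\widetilde M$ commuting with $\theta$.

**(C3)** Every continuous unitary $\theta$-cocycle in a core is a coboundary.

An *abelian core* is the core of an abelian algebra $D$. It is $D\bar\otimes L^\infty(\mathbb R)$, with the translation flow and a trace $\nu\otimes e^{-r}dr$.

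**Lemma 1.** *Let $F\subset A$ be von Neumann algebras and $\mathcal R$ an infinite factor. An automorphism $\gamma$ of $A\bar\otimes\mathcal R$ commutes with all $\operatorname{Ad}u$, $u\in\mathcal U(F\bar\otimes\mathcal R)$, if and only if $\gamma=\gamma_0\otimes\mathrm{id}$ with $\gamma_0|_F=\mathrm{id}$.*

*Proof.* If $\gamma$ commutes with these automorphisms, then $u\mapsto u^*\gamma(u)$ is a continuous homomorphism into the central unitaries. Write $F\bar\otimes\mathcal R=A_0\bar\otimes B(\ell^2)$. The unitaries $u\oplus1$ with $u\in M_n(A_0)$ are strongly dense in its unitary group. Each is a limit of the commutators $u\oplus1_k\oplus u^*\oplus1$. So the homomorphism is trivial, and $\gamma$ fixes $F\bar\otimes\mathcal R$ pointwise. It therefore preserves the relative commutant $A\otimes1$ of $1\otimes\mathcal R$. The converse is clear. ∎

### 2.2 Rigid groups

We apply [CIOS, Theorems 2.9 and 2.11, Corollary 2.12] with trivial prescribed outer automorphism group. This gives an uncountable family $\mathscr C$ of pairwise nonisomorphic ICC property (T) groups $\Gamma$ with the following properties.

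**(G1)** The factor $L\Gamma$ has trivial outer automorphism group and trivial fundamental group.

**(G2)** There is an extension $1\to\bigoplus_{i\in I}A_i\to\Gamma\xrightarrow{\varepsilon}\Delta\to1$ with $gA_ig^{-1}=A_{\varepsilon(g)i}$. Here $\Delta$ acts on the countable set $I$ with infinite orbits, and $\Delta$ is a non-parabolic ICC subgroup of a relatively hyperbolic group. In particular, $\Delta$ is acylindrically hyperbolic.

For a semifinite algebra $(\mathcal A,\operatorname{Tr})$, put $\mathcal A^\infty=\mathcal A\bar\otimes B(\ell^2)$. Say that a II₁ factor $P$ *occurs in* $\mathcal A$ if there is a nonzero normal $*$-homomorphism $\phi:P\to\mathcal A^\infty$ with $\operatorname{Tr}\phi(1)<\infty$.

**Lemma 2.** *For every $\mathcal A$ there is $\Gamma\in\mathscr C$ such that $L\Gamma$ does not occur in $\mathcal A$.*

*Proof.* Suppose that they all occur. Every countable property (T) group is a quotient of a finitely presented one [Sh]. Hence uncountably many members of $\mathscr C$ are quotients $\Lambda/N_j$ of one property (T) group $\Lambda$, with distinct $N_j$. Let $\pi_j:\Lambda\to\mathcal U(p_j\mathcal A^\infty p_j)$ be the resulting homomorphisms.

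By separability, there are indices $j$ and $j_n\ne j$ such that $\|\pi_{j_n}(g)-\pi_j(g)\|_2\to0$ for every $g$. In particular $\|p_{j_n}-p_j\|_2\to0$. The vectors $p_jp_{j_n}$ are almost invariant for the representations $\xi\mapsto\pi_j(g)\xi\pi_{j_n}(g)^*$ on $p_jL^2(\mathcal A^\infty)p_{j_n}$. By property (T), the convergence is uniform in $g$.

However, if $g$ belongs to exactly one of $N_j$ and $N_{j_n}$, uniqueness of the trace on a II₁ factor gives $\|\pi_{j_n}(g)-\pi_j(g)\|_2\ge\sqrt2\|p_j\|_2-o(1)$. This is a contradiction. ∎

Let $\mathbb F$ be the free group on $k_1,k_2,\dots$, and let $K=\langle k_2,k_4,\dots\rangle$.

**Lemma 3.** *For each $\Gamma\in\mathscr C$ there is an embedding $\mathbb F<\Gamma$ such that $K$ has only infinite orbits on $(\Gamma/\mathbb F)\setminus\{\mathbb F\}$ and, by conjugation, on $\Gamma\setminus\{1\}$.*

*Proof.* Let $X$ be the limit set of a non-elementary acylindrical action of $\Delta$ on a hyperbolic space. We use the following standard facts (see [DGO, Os]). The space $X$ is metrisable and has no isolated points. Loxodromic elements $a$ have north–south dynamics. Their endpoint pairs $(a^+,a^-)$ are dense in $X^2$ and have virtually cyclic stabilisers.

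*The action on $X$ is topologically free.* Suppose $g$ fixes a nonempty open set $U$ pointwise. Choose a loxodromic $a$ with $a^\pm\in U$. Then $g$ commutes with some $a^r$, $r\ge1$, so it fixes $\bigcup_ja^{rj}U=X$ pointwise. The kernel of the action is a virtually cyclic normal subgroup of an ICC group, so $g=1$.

*A supply of ping-pong elements.* For disjoint nonempty open sets $U^\pm$, consider the semigroup
$$\Omega(U^+,U^-)=\{k\in\Delta:k(X\setminus U^-)\subset U^+\}.$$
It generates $\Delta$ as a group. Indeed, given $g$, choose loxodromics $a,b$ with $a^\pm,b^\pm\in U^\pm$ and $gb^+\ne a^-$. For large $r$, the elements $a^r$, $b^r$ and $a^rgb^r$ belong to $\Omega$. It follows that $\Omega i$ is infinite for every $i\in I$. Otherwise $\Omega i\cup\{i\}$ would be a finite $\Delta$-invariant set.

*Construction in $\Delta$.* Enumerate $\Delta$ as $(g_n)$. Choose $i_n\in I$ so that each point occurs for infinitely many even $n$. Put $W_0=X$. At step $n$, choose disjoint nonempty open sets $U_n^+,U_n^-,W_n\subset W_{n-1}$ and an element
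$$k_n\in\Omega(U_n^+,U_n^-),\qquad k_ni_n\notin\{k_ji_n:j<n\}.$$
By ping-pong, $k_1,\dots,k_n$ freely generate a group $F_n$, and the sets $fW_n$, $f\in F_n$, are disjoint. If $g_n\notin F_n$, shrink $W_n$ so that
$$g_nW_n\cap F_nW_n=\varnothing.\tag{1}$$
To do this when $g_nW_n$ meets some $fW_n$, first replace $W_n$ by $W_n\cap g_n^{-1}fW_n$. Then apply topological freeness to $f^{-1}g_n\neq1$.

The group $F=\bigcup_nF_n$ is a copy of $\mathbb F$, and its subgroup $K$ has infinite orbits on $I$. We claim that
$$g_n\notin F,\ l>n,\ j\ge1\quad\Longrightarrow\quad g_nk_l^jg_n^{-1}\notin F.\tag{2}$$
Suppose instead that $f=g_nk_l^jg_n^{-1}\in F_r$, with $r\ge n$, and take $x\in W_r$. Write $f=f_1f_2$, where $f_1\in F_n$ and $f_2$ is trivial or begins with a letter of index greater than $n$. Ping-pong gives $f_2x\in W_n$, so $fx\in F_nW_n$. On the other hand, $x\notin g_nW_n\supset g_nU_l^-$, so $fx\in g_nU_l^+\subset g_nW_n$. This contradicts (1).

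*Lifting to $\Gamma$.* Lift the free generators to obtain $\mathbb F<\Gamma$. Suppose a finite-index subgroup $K_1<K$ fixes $g\mathbb F$, so that $g^{-1}K_1g\subset\mathbb F$. By (2), $\varepsilon(g)\in F$. Changing the coset representative, we may assume $\varepsilon(g)=1$. For $k\in K_1$, the elements $g^{-1}kg$ and $k$ of $\mathbb F$ have the same image in $\Delta$, so they are equal. Thus $K_1$ preserves the finite support of $g$ in $I$. That support must be empty, so $g=1$.

Finally, if $K_1$ centralises an element $g\in\Gamma$, then $g\in\mathbb F$ by what we just proved. A nonabelian subgroup of a free group has trivial centraliser, so $g=1$. ∎

### 2.3 Amalgamated free products

**Theorem 4** ([IPP]; for semifinite traces, [BHR, Section 3]). *Let $\mathcal M=\mathcal M_1*_{\mathcal M_0}\mathcal M_2$ be formed with trace-preserving expectations, the trace being semifinite on $\mathcal M_0$. Let $p\in\mathcal M$ be a nonzero projection of finite trace, and let $A\subset p\mathcal Mp$ be a II₁ factor with property (T). Then there are $i\in\{1,2\}$, a normal $*$-homomorphism $\phi:A\to M_n(\mathcal M_i)$ with $\operatorname{Tr}\phi(1)<\infty$, and a nonzero partial isometry $v\in pM_{1,n}(\mathcal M)$, such that $av=v\phi(a)$ for all $a\in A$.*

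The cited results apply whenever the free malleable deformation converges uniformly on the unit ball of $A$. Property (T) guarantees this.

## 3. A general realisation theorem

A *system* consists of:

- a von Neumann algebra $\mathcal N$ with a flow $\theta$;
- a $\theta$-invariant unital subalgebra $\mathcal D\subset\mathcal N$ with a trace $\tau$, such that $(\mathcal D,\tau,\theta)$ is an abelian core and $\theta$ is ergodic on $C=\mathcal D\cap Z(\mathcal N)$;
- a set $\Sigma\subset\operatorname{Aut}\mathcal N$ whose members commute with $\theta$ and fix $\mathcal D$ pointwise;
- a von Neumann subalgebra $\mathcal F\subset\mathcal N^\theta\cap\mathcal D'$.

Its *symmetry group* $\mathcal G$ consists of the automorphisms of $\mathcal N$ that commute with $\theta$ and $\Sigma$, fix $\mathcal F$ pointwise, and restrict to $\tau$-preserving automorphisms of $\mathcal D$. Put
$$\mathcal W=\{w\in\mathcal U(\mathcal D):(\partial w)_s\in C\text{ for all }s\}.$$
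Then $\operatorname{Ad}w\in\mathcal G$ for every $w\in\mathcal W$.

**Theorem 5.** *For every system there are a factor $M$, an equivariant trace-preserving inclusion $\mathcal D\subset\widetilde M$ with $Z(\widetilde M)=C$, and a continuous homomorphism $\Phi:\mathcal G\to\operatorname{Aut}M$, such that:*

1. *the canonical extension of $\Phi(\gamma)$ agrees with $\gamma$ on $\mathcal D$;*
2. *$\Phi(\operatorname{Ad}w)=\operatorname{Ad}w|_M$ for $w\in\mathcal W$;*
3. *$\Phi$ induces an isomorphism $\mathcal G/\operatorname{Ad}\mathcal U(\mathcal D^\theta)\cong\operatorname{Out}M$.*

The proof occupies the rest of this section.

### 3.1 Introducing a trace

Let $\widetilde{\mathcal N}$ be the core of $\mathcal N$, with dual flow $\vartheta$. Let $\mathcal R=R\bar\otimes B(\ell^2)$ be the hyperfinite II$_\infty$ factor, and choose $\rho_s\in\operatorname{Aut}\mathcal R$ scaling its trace by $e^s$. Put
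$$\mathcal S=\widetilde{\mathcal N}\bar\otimes\mathcal R\supset\mathcal N\supset\mathcal D.$$
Extend $\theta$ to $\mathcal S$ as $\tilde\theta_s\vartheta_s\otimes\mathrm{id}$. It scales both the trace of $\mathcal S$ and $\tau$ by $e^{-s}$. We do not require these two traces to agree on $\mathcal D$.

Let $\Sigma^\sharp$ consist of the automorphisms
$$\tilde\beta\otimes\mathrm{id}\ \ (\beta\in\Sigma),\qquad \vartheta_s\otimes\rho_s\ \ (s\in\mathbb R),\qquad \operatorname{Ad}u\ \ (u\in\mathcal U(\mathcal F\bar\otimes\mathcal R)).$$
They preserve the trace, commute with $\theta$, and fix $\mathcal D$ pointwise.

By Lemma 1, a trace-preserving automorphism commuting with $\Sigma^\sharp$ has the form $\gamma_0\otimes\mathrm{id}$, with $\gamma_0|_{\mathcal F}=\mathrm{id}$. Since $\gamma_0$ commutes with $\vartheta$, it is a canonical extension by (C2). Hence:

**(S)** The map $\gamma\mapsto\tilde\gamma\otimes\mathrm{id}$ identifies $\mathcal G$ with the group of automorphisms of $\mathcal S$ that preserve $\operatorname{Tr}$, $\mathcal D$ and $\tau$, and commute with $\theta$ and $\Sigma^\sharp$.

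### 3.2 The free Poisson algebra

Define $T:L^1(\mathcal S)\to L^1(\mathcal D)$ by $\tau(aT(x))=\operatorname{Tr}(ax)$ for $a\in\mathcal D$. Let $\mathfrak a$ be the set of $x\in\mathcal S\cap L^2(\mathcal S)$ such that $T(x^*x+xx^*)$ is bounded and $x=exe$ for some $\tau$-finite projection $e\in\mathcal D$.

The set $\mathfrak a$ is a $*$-algebra and a $\mathcal D$-bimodule. For every $x\in\mathcal S\cap L^2(\mathcal S)$, there are projections $e_n\uparrow1$ in $\mathcal D$ such that
$$e_nxe_n\in\mathfrak a,\qquad e_nxe_n\to x\quad\text{in }L^2\text{ and }*\text{-strongly}.\tag{3}$$
Indeed, take $\tau$-finite projections on which $T(x^*x+xx^*)$ is bounded.

Form the Fock space
$$\mathcal H=\bigoplus_{k\ge0}\mathcal H_k,\qquad \mathcal H_0=L^2(\mathcal D,\tau),\qquad \mathcal H_k=L^2(\mathcal S)^{\otimes_{\mathcal D}k}.$$
For $x\in\mathfrak a$, the creation operator $\ell(x)\xi=x\otimes\xi$ has norm $\|T(x^*x)\|^{1/2}$. Let $\pi(x)$ be left multiplication on the first tensor factor, and zero on $\mathcal H_0$. Put $X(x)=\ell(x)+\pi(x)+\ell(x^*)^*$. Thus $X(x)a=xa$ in degree zero, and
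$$X(x)(z\otimes\xi)=x\otimes z\otimes\xi+xz\otimes\xi+T(xz)\xi.$$
We have $X(x)^*=X(x^*)$, and $aX(x)a'=X(axa')$ for $a,a'\in\mathcal D$. Let $\mathcal B$ be the von Neumann algebra generated by $X(\mathfrak a)$ and the left action of $\mathcal D$.

**Lemma 6.** *The algebra $\mathcal B$ has a faithful normal semifinite trace extending $\tau$, with $L^2(\mathcal B)=\mathcal H$. The element $X(x)$ corresponds to the vector $x\in\mathcal H_1$.*

*Proof.* Let $J$ be the antiunitary that reverses tensors and takes adjoints. Put $Y(y)=JX(y^*)J$. Then $X(x)$ commutes with the right action of $\mathcal D$ and with $Y(y)$. In degrees at least two, $X(x)$ and $Y(y)$ act on different tensor factors. In degree zero, both products send a bounded vector $a$ to $xa\otimes y+xay+T(xay)$. In degree one, both send $z\in\mathfrak a$ to
$$x\otimes z\otimes y+xz\otimes y+x\otimes zy+xzy+T(xz)y+xT(zy)+T(xzy).$$

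Let $\mathfrak B$ be the $*$-algebra generated by $X(\mathfrak a)$ and the elements of $\mathcal D$ with $\tau$-finite support. Each $b\in\mathfrak B$ satisfies $b=ebe$ for some $\tau$-finite projection $e$. Let $\hat b$ be the image under $b$ of the vector $e\in\mathcal H_0$. It does not depend on $e$.

By induction on the degree, the vectors $\hat b$ include all elementary tensors over $\mathfrak a$, and they are dense. By symmetry, $\mathcal H_0$ is cyclic for $J\mathcal BJ\subset\mathcal B'$, so $b\mapsto\hat b$ is injective. For large $e$, commutation gives
$$X(x_1)\cdots X(x_n)e=Y(x_n)\cdots Y(x_1)e.$$
Hence $J\hat b=\widehat{b^*}$. Thus $\mathfrak B$ is a Hilbert algebra with completion $\mathcal H$ and left von Neumann algebra $\mathcal B$. Its canonical trace has the stated properties. ∎

Call $\gamma\in\operatorname{Aut}\mathcal S$ *admissible* if $\gamma(\mathcal D)=\mathcal D$ and $\gamma$ scales $\operatorname{Tr}$ and $\tau$ by the same constant $c$. Such a $\gamma$ commutes with $T$. The unitary given by $c^{-1/2}\gamma^{\otimes k}$ on $\mathcal H_k$, and by $c^{-1/2}\gamma$ on $\mathcal H_0$, implements an automorphism $\gamma^{\mathcal B}$ with
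$$\gamma^{\mathcal B}|_{\mathcal D}=\gamma|_{\mathcal D},\qquad \gamma^{\mathcal B}(X(x))=X(\gamma(x)).$$
It scales the trace by $c$. The map $\gamma\mapsto\gamma^{\mathcal B}$ is an injective homomorphism. It is continuous, as one sees on elementary tensors over $\mathfrak a$. Also $(\operatorname{Ad}w)^{\mathcal B}=\operatorname{Ad}w$ for $w\in\mathcal U(\mathcal D)$.

**Lemma 7.** *Suppose $\alpha\in\operatorname{Aut}\mathcal B$ preserves the trace and $\mathcal D$, and commutes with $\theta^{\mathcal B}$ and with all $\beta^{\mathcal B}$, $\beta\in\Sigma^\sharp$. Then $\alpha=\gamma^{\mathcal B}$ for some $\gamma\in\mathcal G$.*

*Proof.* Choose unitaries $u_n\in B(\ell^2)\subset\mathcal R$ converging weakly to $\frac12$. Then $\operatorname{Ad}u_n\to\frac14$ weakly on $L^2(\mathcal R)$. Since
$$\mathcal H_k=L^2(\widetilde{\mathcal N})^{\otimes_{\mathcal D}k}\otimes L^2(\mathcal R)^{\otimes k},$$
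the unitaries implementing $(\operatorname{Ad}u_n)^{\mathcal B}$ converge weakly to $4^{-k}$ on $\mathcal H_k$. The unitary on $L^2(\mathcal B)$ induced by $\alpha$ commutes with this limit. It therefore restricts to a unitary $U$ on $\mathcal H_1=L^2(\mathcal S)$. Let $p_1$ be the projection onto $\mathcal H_1$.

For $x\in\mathfrak a$, the element $b=\alpha(X(x))$ corresponds to the vector $Ux$. Right multiplication by $X(y)$ on $L^2(\mathcal B)$ is $Y(y)$. Therefore
$$p_1b\,y=p_1Y(y)Ux=(Ux)y\qquad(y\in\mathfrak a).$$
By (3), $\|(Ux)y\|_2\le\|b\|\|y\|_2$ for all $y\in\mathcal S\cap L^2(\mathcal S)$. Hence $Ux\in\mathcal S$, and $p_1bp_1$ is left multiplication by $Ux$.

Since $p_1X(x)p_1$ is left multiplication by $x$, we obtain $U\mathcal SU^*\subset\mathcal S$. The same argument for $\alpha^{-1}$ gives equality. The automorphism $\gamma=\operatorname{Ad}U|_{\mathcal S}$ agrees with $\alpha$ on $\mathcal D$, and $\gamma(x)=Ux$ for $x\in\mathfrak a$. By (3), this identity holds on $\mathcal S\cap L^2(\mathcal S)$, so $\gamma$ preserves the trace.

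Thus $\gamma$ is admissible. The elements $\alpha(X(x))$ and $X(\gamma(x))$ have the same $L^2$-vector, so $\alpha=\gamma^{\mathcal B}$. By injectivity, $\gamma$ commutes with $\theta$ and $\Sigma^\sharp$. Now apply (S). ∎

### 3.3 The factor

Let $\mathbb F$ act on $\mathcal B$ as follows. The even generators act trivially. The odd generators act by $\beta_j^{\mathcal B}$, where $(\beta_j)$ is a dense sequence in $\Sigma^\sharp$. This action preserves the trace and fixes $\mathcal D$ pointwise. Put $\mathcal M_2=\mathcal B\rtimes\mathbb F$.

By Lemma 2, choose $\Gamma\in\mathscr C$ such that $P=L\Gamma$ does not occur in $\mathcal M_2$. Embed $\mathbb F<\Gamma$ as in Lemma 3.

Take copies $\mathcal B_i$ of $\mathcal B$, for $i\in\Gamma/\mathbb F$, and form their trace-preserving free product over $\mathcal D$ [Ue]. Identify $\mathcal B$ with the copy at the trivial coset. Choose coset representatives $t_i$, with $t_{\mathbb F}=1$. Let $g\in\Gamma$ send $b_i$ to $((t_{gi}^{-1}gt_i)\cdot b)_{gi}$, and put
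$$\mathcal M=\Big(\mathop{*}_{\mathcal D,\ i\in\Gamma/\mathbb F}\mathcal B_i\Big)\rtimes\Gamma .$$
Then
$$\mathcal M=\mathcal M_1*_{\mathcal M_0}\mathcal M_2,\qquad \mathcal M_1=\mathcal D\bar\otimes P,\qquad \mathcal M_0=\mathcal D\bar\otimes L\mathbb F.$$
Indeed, consider an alternating product, of length at least two, of elements $u_g$ with $g\notin\mathbb F$ and elements of $(\mathcal B\ominus\mathcal D)u_f$ with $f\in\mathbb F$. It is a nonempty reduced word in the $\mathcal B_i$ times a group unitary, so its expectation onto $\mathcal M_0$ is zero.

We next show that
$$(LK)'\cap\mathcal M=\mathcal B,\qquad P'\cap\mathcal M=\mathcal D,\qquad Z(\mathcal M)=C.\tag{4}$$
The space $L^2(\mathcal M)$ is an orthogonal sum indexed by a reduced word $(i_1,\dots,i_n)$, $n\ge0$, and an element $g\in\Gamma$. Conjugation by $u_k$ sends this index to $(ki_1,\dots,ki_n;kgk^{-1})$. By Lemma 3, every $K$-invariant vector lies in $L^2(\mathcal B)$. Cutting by $\tau$-finite projections of $\mathcal D$ gives the first equality. The second follows because $\mathcal B\cap\mathcal B_i=\mathcal D$ for $i\ne\mathbb F$. Finally, $a\in\mathcal D$ commutes with $X(\mathfrak a)$ exactly when it is central in $\mathcal S$. This is equivalent to $a\in C$.

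An admissible automorphism $\gamma$ commuting with $\Sigma^\sharp$ induces an automorphism $\gamma^{\mathcal M}$, acting as $\gamma^{\mathcal B}$ on every $\mathcal B_i$ and trivially on $P$. It depends continuously on $\gamma$. In particular, $\theta$ extends to a trace-scaling flow on $\mathcal M$.

By (C1) and (4), $M=\mathcal M^\theta$ is a factor with core $\mathcal M$. Define $\Phi(\gamma)=\gamma^{\mathcal M}|_M$ for $\gamma\in\mathcal G$. Assertions 1 and 2 of Theorem 5 hold by construction.

### 3.4 Rigidity

**Proposition 8.** *For every trace-preserving $\psi\in\operatorname{Aut}\mathcal M$, there is $w\in\mathcal U(\mathcal M)$ with $\psi|_P=\operatorname{Ad}w|_P$.*

*Proof.* **Step 1: control of intertwiners.** Let $\phi:P\to M_n(\mathcal M_1)$ and $\phi':P\to M_{n'}(\mathcal M_1)$ be normal $*$-homomorphisms, with $\operatorname{Tr}\phi(1)<\infty$. Suppose that $y\in\phi(1)M_{n,n'}(\mathcal M)$ satisfies $\phi(x)y=y\phi'(x)$ for all $x\in P$. We claim that $y$ has entries in $\mathcal M_1$.

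The reduced-word decomposition gives
$$L^2(\mathcal M)\ominus L^2(\mathcal M_1)\cong L^2(\mathcal M_1)\otimes_{\mathcal M_0}\mathcal K$$
for some $\mathcal M_0$-$\mathcal M_1$ bimodule $\mathcal K$. Represent the right $\mathcal M_0$-module $\phi(1)L^2(\mathcal M_1)^{n}$ and the left module $\mathcal K^{n'}$ by projections $p,p'\in\mathcal M_0^\infty$. Their tensor product is $pL^2(\mathcal M_0^\infty)p'$. The actions of $P$ are given by $*$-homomorphisms into the two corners, the left one being unital.

The vector $\xi=y-E_{\mathcal M_1}(y)$ intertwines these homomorphisms. So $\xi\xi^*\in L^1(\mathcal M_0^\infty)$ commutes with the left copy of $P$. If $\xi\ne0$, a nonzero spectral projection of finite trace shows that $P$ occurs in $\mathcal M_0\subset\mathcal M_2$. This is impossible, which proves the claim.

**Step 2: a local embedding.** Let $0\ne e\in\mathcal D$ be a $\tau$-finite projection, and apply Theorem 4 to $\psi(Pe)$. Since $P$ does not occur in $\mathcal M_2$, we obtain $\phi:P\to M_n(\mathcal M_1)$ and a nonzero partial isometry $v\in\psi(e)M_{1,n}(\mathcal M)$ with $\psi(x)v=v\phi(x)$.

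By (4), $vv^*=\psi(e')$ for a projection $e'\le e$ in $\mathcal D$. The algebra $v^*\psi(\mathcal D)v$ commutes with $\phi(P)$, so it lies in $M_n(\mathcal M_1)$ by Step 1. Thus $q=v^*v\in M_n(\mathcal M_1)$ and
$$v^*\psi(\mathcal M_1)v\subset qM_n(\mathcal M_1)q.\tag{5}$$

**Step 3: equality holds in (5).** Apply Step 2 and a maximality argument to $\psi^{-1}$, and then apply $\psi$. We obtain a partition of unity $(f_j)$ in $\mathcal D$ and partial isometries $v_j\in M_{1,n_j}(\mathcal M)$ with
$$v_jv_j^*=f_j,\qquad v_j^*\mathcal M_1v_j\subset M_{n_j}(\psi(\mathcal M_1)).$$
Put $V_j=1_n\otimes v_j$ and $y_j=vV_j$. Since $f_j$ is central in $\mathcal M_1$, the map $x\mapsto V_j^*\phi(x)V_j$ is a homomorphism, and
$$\psi(xe')y_j=y_jV_j^*\phi(x)V_j.$$
By Step 1, transported by $\psi$, the entries of $y_j$ lie in $\psi(\mathcal M_1)$. For $z\in M_n(\mathcal M_1)$ we therefore have
$$vzv^*=\sum_jy_j(V_j^*zV_j)y_j^*\in\psi(\mathcal M_1).$$
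This proves equality in (5).

**Step 4: a local implementation.** Write $\mathcal D=L^\infty(Y)$. By Step 3, $\operatorname{Ad}v^*\circ\psi$ is an isomorphism
$$\mathcal De'\bar\otimes P\to q\big(\mathcal D\bar\otimes M_n(P)\big)q.$$
Its central decomposition is a measurable field of isomorphisms $P\to q_yM_n(P)q_y$, indexed by the support of $q$. By (G1), almost every one is $\operatorname{Ad}u_y$, for an isometry $u_y\in M_{n,1}(P)$ with range projection $q_y$. Choose $u=(u_y)$ measurably. Then $vu$ is a partial isometry with left support $\psi(e')$, and it belongs to
$$\mathcal I=\{w\in\mathcal M:\psi(x)w=wx\text{ for all }x\in P\}.$$

**Step 5: patching.** By (4), $\mathcal I^*\mathcal I\subset\mathcal D$ and $\mathcal I\mathcal I^*\subset\psi(\mathcal D)$. By Step 4 and maximality, there are partial isometries $w_j\in\mathcal I$ whose left supports partition $1$. For $i\ne j$, the element $w_iw_j^*$ lies in an abelian algebra and has orthogonal left and right supports. It is therefore zero. Hence $w=\sum_jw_j\in\mathcal I$ satisfies $ww^*=1$.

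Suppose $f=1-w^*w\in\mathcal D$ is nonzero. Applying Steps 2–4 to $\psi^{-1}$, then applying $\psi$ and taking adjoints, gives $0\ne w'=w'f\in\mathcal I$. But $w^*w'\in(1-f)\mathcal Df=0$. Thus $w'=ww^*w'=0$, a contradiction. So $w$ is unitary. ∎

### 3.5 End of the proof of Theorem 5

Let $\alpha\in\operatorname{Aut}M$, and choose $w$ for $\tilde\alpha$ as in Proposition 8. Since $\theta$ fixes $P$ and commutes with $\tilde\alpha$, each $\theta_s(w)$ also implements $\tilde\alpha|_P$. By (4), $\partial w$ takes values in $\mathcal D$. By (C3), $\partial w=\partial a$ for some $a\in\mathcal U(\mathcal D)$, and then $wa^*\in M$.

After an inner perturbation of $\alpha$, we may therefore assume that $\tilde\alpha$ fixes $P$ pointwise. By (4), it preserves $\mathcal B$ and $\mathcal D$. Its restriction to $\mathcal B$ commutes with the action of $\mathbb F$, hence by continuity with every $\beta^{\mathcal B}$, $\beta\in\Sigma^\sharp$. Since $\mathcal B$ and $P$ generate $\mathcal M$, Lemma 7 gives $\alpha\in\Phi(\mathcal G)$.

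Finally, suppose $\Phi(\gamma)=\operatorname{Ad}u$ with $u\in\mathcal U(M)$. Then $u\in P'\cap M=\mathcal D^\theta$. By (C2), $\gamma^{\mathcal B}=(\operatorname{Ad}u)^{\mathcal B}$, so $\gamma=\operatorname{Ad}u$. This proves assertion 3. ∎

## 4. Proof of Theorem B

Let $G$ be the centraliser of $\Lambda\subset\operatorname{Aut}N$. Form $N\rtimes_\sigma\mathbb R$, with canonical unitaries $u_t$ and dual flow $\hat\sigma_s(u_t)=e^{-ist}u_t$. Each $\beta\in\Lambda\cup G$ commutes with $\sigma$, so it extends to an automorphism $\bar\beta$ fixing every $u_t$.

On $L^\infty(\mathbb R)$, put $(\eta_sf)(r)=f(r-s)$ and $\chi_t(r)=e^{itr}$. Define
$$\mathcal N=(N\rtimes_\sigma\mathbb R)\bar\otimes L^\infty(\mathbb R),\qquad \theta=\mathrm{id}\otimes\eta,\qquad h^{it}=u_t\otimes\chi_t.$$
The unitaries $h^{it}$ generate an equivariant copy $\mathcal D$ of $L^\infty(\mathbb R)$. With the trace $e^{-r}dr$, it is the core of $\mathbb C$. Put
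$$\mathcal F=\{u_t\otimes1:t\in\mathbb R\}'',\qquad \Sigma=\{\bar\beta\otimes\mathrm{id}:\beta\in\Lambda\}\cup\{\hat\sigma_s\otimes\eta_{-s}:s\in\mathbb R\}.$$
This is a system, and $g\mapsto\bar g\otimes\mathrm{id}$ is a continuous injective homomorphism $G\to\mathcal G$.

This homomorphism is onto. Indeed, any $\gamma\in\mathcal G$ is the identity on $\mathcal D$ by (C2). It also fixes $\mathcal F$, so it fixes $1\otimes L^\infty(\mathbb R)$. It preserves $\mathcal N^\theta=N\rtimes_\sigma\mathbb R$ and commutes there with $\hat\sigma$. Hence it preserves $N$. Its restriction $g$ to $N$ commutes with $\Lambda$, and $\gamma=\bar g\otimes\mathrm{id}$.

Since $\mathcal D^\theta=\mathbb C$, Theorem 5 gives a factor $M$ and a continuous bijective homomorphism
$$(\mathcal U(M)/\mathbb T)\rtimes G\to\operatorname{Aut}M.$$
Both groups are Polish, so this is a homeomorphism. Thus $M$ is full and $\operatorname{Out}M\cong G$ topologically. The element $\sigma(t)$ corresponds to $\operatorname{Ad}h^{it}\in\mathcal G$, and hence to $\sigma^M(t)$ by (C1).

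The algebra $C$ is a translation-invariant subalgebra of $L^\infty(\mathbb R)$, so it is generated by the characters it contains. These are the $h^{it}$ with $t\in\ker\sigma$. This determines the type when $\ker\sigma\ne\mathbb R$. If $\sigma$ is trivial, then $\mathcal D$ is central in $\widetilde M$, and $E_{\mathcal D}$ restricts to a tracial state on $M$. Since $M\supset P$, it is then of type II₁. ∎

**Comparison with [NV].** Every lcsc group $G$ is the centraliser of the right translations in $\operatorname{Aut}L^\infty(G)$. The tracial centralisers of [NV] can be realised on II₁ factors [NV, Proposition 3.2], where every automorphism preserves the trace. Finally, an automorphism of a factor preserves a faithful normal state $\varphi$ if and only if it commutes with $\sigma^\varphi$. So Theorem B covers all the pairs realised in [NV].

## 5. Proof of Theorem A

All Borel choices below come from two standard facts. Quotient maps of Polish groups have Borel sections, and continuous injections between Polish spaces have Borel inverses on their images.

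### 5.1 Necessity

Suppose $M$ and $\alpha$ realise the data. Choose a Borel map $w:Q^2\to\mathcal U(\widetilde M)$ with
$$\tilde\alpha_g\tilde\alpha_h=\operatorname{Ad}w(g,h)\circ\tilde\alpha_{gh}.$$
Since $\delta_M$ is injective, $[\partial w(g,h)]=[\omega(g,h)]$. Multiplying $w$ by a Borel $\mathcal U(C)$-valued function, we may assume that $\partial w=\omega$. Associativity defines $\mu:Q^3\to\mathcal U(C)$ by
$$\tilde\alpha_g(w(h,k))\,w(g,hk)=\mu(g,h,k)\,w(g,h)\,w(gh,k).$$
This is the usual Eilenberg–Mac Lane 3-cocycle, so $d\mu=1$. Applying $\partial$ to the displayed identity gives $\partial\mu=d\omega$. Hence $o(\omega)=0$.

### 5.2 Sufficiency

Suppose $o(\omega)=0$. After multiplying $\mu$ by a scalar cochain, we have $\partial\mu=d\omega$ and $d\mu=1$.

**The abelian core.** Put
$$\mathcal N_1=B(L^2(Q\times\mathbb R))\bar\otimes C,\qquad \mathcal D=L^\infty(Q\times\mathbb R)\bar\otimes C.$$
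Let $Q\times\mathbb R$ act diagonally on $\mathcal N_1$, through its left regular representation and its action $(m,\theta)$ on $C$. Denote the two commuting actions by $\kappa$ and $\theta$. View elements of $\mathcal D$ as $C$-valued functions. For a faithful normal state $\nu$ on $C$, define
$$\tau(a)=\int\nu\big(m_q^{-1}\theta_{-r}(a(q,r))\big)\,e^{-r}\,dq\,dr.$$
The automorphism $a(q,r)\mapsto m_q^{-1}\theta_{-r}(a(q,r))$ of $\mathcal D$ turns both actions into translations. Thus $(\mathcal D,\tau,\theta)$ is an abelian core, and $\kappa$ preserves $\tau$.

**Lifting $\omega$.** We construct a Borel map $w:Q^2\to\mathcal U(\mathcal D)$ with
$$\partial w=\omega,\qquad dw=\mu.\tag{6}$$
Let $\mathcal D_0=L^\infty(\mathbb R)\bar\otimes C\subset\mathcal D$. Define $v(g,h)\in\mathcal U(\mathcal D_0)$ by $v(g,h)(r)=\omega(g,h)_r^*$. The cocycle identity for the flow gives $\partial v=\omega$. Hence $y=(dv)\mu^*$ takes values in $\mathcal U(\mathcal D_0^\theta)$, and $dy=1$.

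Define $z(g,h)\in\mathcal U(L^\infty(Q)\bar\otimes\mathcal D_0^\theta)$ by $z(g,h)(ghq)=y(g,h,q)$. Then
$$(dz)(g,h,k)(ghkq)=\kappa_g(y(h,k,q))\,y(gh,k,q)^*\,y(g,hk,q)\,y(g,h,kq)^*=y(g,h,k)^*.$$
So $w=vz$ satisfies (6). It is Borel by Fubini's theorem.

**The system.** Put $\mathcal N=L^\infty(Q)\bar\otimes\mathcal N_1$, viewed as functions $f:Q\to\mathcal N_1$. Let $\theta$ act pointwise, and embed $\mathcal D$ as constant functions. Then $\mathcal D\cap Z(\mathcal N)=C$. Define automorphisms of $\mathcal N$ by
$$(R_kf)(xk)=\operatorname{Ad}w(x,k)\big(f(x)\big),\qquad (L_gf)(gx)=\operatorname{Ad}w(g,x)\big(\kappa_g(f(x))\big).$$
They commute with $\theta$ because $\partial w$ is central. Each $R_k$ fixes $\mathcal D$ pointwise, while $L_g|_{\mathcal D}=\kappa_g$. Since $dw$ is central,
$$L_gR_k=R_kL_g,\qquad L_gL_h=\operatorname{Ad}w(g,h)\circ L_{gh}.\tag{7}$$

Let $\Sigma=\{R_k:k\in Q\}$. Let $\mathcal F$ consist of the functions $x\mapsto\kappa_x(a)$, for $a\in\mathcal D^\theta$. This defines a system. Each $L_g$ fixes $\mathcal F$ pointwise, so $g\mapsto L_g$ is a Borel map into its symmetry group $\mathcal G$.

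**Its symmetries.** We claim that every $\gamma\in\mathcal G$ has the form $\operatorname{Ad}u\circ L_g$, with $u\in\mathcal W$ and $g\in Q$.

By ergodicity, $Z(\mathcal N)^\theta=L^\infty(Q)\otimes1$. On this algebra $\gamma$ commutes with the right translations, so it is a left translation. Composing with some $L_g^{-1}$, we may assume that it is the identity there.

The algebras $L^\infty(Q)\otimes1$ and $\mathcal F$ generate $L^\infty(Q)\bar\otimes\mathcal D^\theta$. Thus $\gamma$ fixes $\mathcal D^\theta$ pointwise, and by (C2) it fixes $\mathcal D$ pointwise. So $\gamma$ is the identity on the maximal abelian subalgebra $L^\infty(Q)\bar\otimes\mathcal D$ of the type I algebra $\mathcal N$. It follows that $\gamma=\operatorname{Ad}u$ for a measurable map $u:Q\to\mathcal U(\mathcal D)$.

Commutation with $R_k$ says that $u(xk)u(x)^*\in C$ for almost every $x$. By Fubini's theorem, $u$ is essentially constant modulo $\mathcal U(C)$. We may therefore take $u\in\mathcal U(\mathcal D)$. Commutation with $\theta$ gives $u\in\mathcal W$, which proves the claim.

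**Conclusion.** In this expression $g$ is unique, and $u$ is unique modulo $\mathcal U(C)$. By (C3), $\partial$ induces a $Q$-equivariant isomorphism
$$\mathcal W/\mathcal U(C)\,\mathcal U(\mathcal D^\theta)\cong H^1(\theta).$$
Together with (6) and (7), this identifies $\mathcal G/\operatorname{Ad}\mathcal U(\mathcal D^\theta)$ with $E_\omega$.

Apply Theorem 5 and put $\alpha_g=\Phi(L_g)$. Assertion 1 gives $\operatorname{mod}\alpha_g=m_g$. Assertion 2 gives $[\Phi(\operatorname{Ad}u)]=\delta_M([\partial u])$. Assertion 3 then shows that $M$ realises the data. ∎

## 6. Proof of Corollary C

Part 1 is Theorem A with $\omega=1$. Part 2 follows from Theorem B and the fact that $\sigma^M(\mathbb R)$ is a central circle for a full III$_\lambda$ factor.

For part 3, put $p=-\log\lambda$ and let $\theta$ be the rotation flow on $C=L^\infty(\mathbb R/p\mathbb Z)$. Choose $u\in\mathcal U(C)$ with $\theta_s(u)=e^{2\pi is/p}u$. Write elements of $Q=(\mathbb Z/2)^3$ with coordinates in $\{0,1\}$, and define
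$$m_g=\theta_{g_3p/2},\qquad \omega(g,h)_s=\exp(\pi i s\,g_1h_2/p).$$
The integer cochain $b(g,h)=g_1h_2$ is a cocycle modulo $2$. Thus $db=2n$ for an integer 3-cocycle $n$. We have $d\omega=\partial\mu$ with $\mu=u^n$, and
$$d\mu(g,h,k,l)=(-1)^{g_3\,n(h,k,l)}.$$

In $H^*(Q,\mathbb Z/2)=(\mathbb Z/2)[x_1,x_2,x_3]$, the exponent represents $x_3\operatorname{Sq}^1(x_1x_2)$. Under $H^4(Q,\mathbb T)\cong H^5(Q,\mathbb Z)$, the class $o(\omega)$ is its integral Bockstein. The reduction of this Bockstein modulo $2$ is
$$\operatorname{Sq}^1\big(x_3\operatorname{Sq}^1(x_1x_2)\big)=x_3^2(x_1^2x_2+x_1x_2^2)\ne0.$$
Hence $o(\omega)\ne0$, and Theorem A applies. ∎

By Theorem B, the compact group $E_\omega$ in this example, with its central circle, is the outer automorphism group of a full III$_\lambda$ factor. It is the prescribed module that cannot be realised along with it.
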